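# Limit profiles for the Metropolis dynamics of the Random Energy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathieu and Picco bounded the time that the Metropolis dynamics of the Random Energy Model needs to reach equilibrium from the uniform law by $e^{\beta^2N+o(N)}$, for $\beta\le\beta_c$. They conjectured that the bound is sharp. We determine the total-variation limit profile at every temperature. It is Gaussian for $\beta<\beta_c$, half-Gaussian at $\beta_c$, and a Poisson–Dirichlet sum thinned by Galton–Watson survival for $\beta>\beta_c$. We also compute the exact exponent of the Mathieu–Picco time at every confidence level, and we determine the spectral gap up to a polynomial factor.

## 1. Introduction

### 1.1 The model

Let $V=\{-1,1\}^N$ be the hypercube and let $(g_x)_{x\in V}$ be independent standard Gaussians under $\mathbb P$. The Hamiltonian is $H(x)=-\sqrt N g_x$. Fix $\beta>0$ and put
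$$b=\beta\sqrt N,\qquad \tau_x=e^{bg_x},\qquad Z=\sum_x\tau_x,\qquad \pi(x)=\tau_x/Z .$$
Let $\beta_c=\sqrt{2\log 2}$. The limiting free energy is $F=(\beta^2+\beta_c^2)/2$ for $\beta\le\beta_c$, and $F=\beta\beta_c$ otherwise. We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function, and $\Psi=1-\Phi$.

The Metropolis chain $X$ jumps from $x$ to a neighbour $y$ at rate $Q(x,y)/\tau_x$, where $Q(x,y)=(\tau_x\wedge\tau_y)/N$. Let $P_t$ be its semigroup, $\eta$ the uniform law on $V$, and $\|\mu-\nu\|=\max_E|\mu(E)-\nu(E)|$. Define
$$d_N(t)=\|\eta P_t-\pi\|,\qquad T_N(\varepsilon,c)=\inf\{t:\ \mathbb P(d_N(t)\le\varepsilon)\ge1-e^{-cN}\}$$
for $\varepsilon\in(0,1)$ and $c>0$. Since $d_N$ is nonincreasing, $T_N$ is the time studied in [MP]. Let $t_{\rm rel}$ be the inverse spectral gap, and $t_{\rm mix}$ the worst-case $1/4$-mixing time.

### 1.2 Previous results

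**Uniform start.** For $\beta\le\beta_c$, Mathieu [M] obtained the upper exponent $2\beta^2$. The main theorem of Mathieu and Picco [MP, Theorem 4.1] states that $\limsup N^{-1}\log T_N(\varepsilon,c)\le\beta^2$ for all $c>0$. Their refinement has an error of order $N^{3/4}(\log N)^{1/4}$ in $\log T_N$. They conjectured that $\beta^2$ is sharp, and that the exponent is $\beta\beta_c$ at low temperature.

Černý and Wassmer [CW] and Gayrard [G] later proved aging on shorter exponential time scales. Their results support the conjectured exponent but do not describe the approach to equilibrium. Nascimento and Fontes [NF, §1] note that the equilibrium time scale had not been analysed. The role of the threshold energy $-\sqrt{2N\log N}$ is known in the physics literature; see [BBC].

**Worst start.** Fontes, Isopi, Kohayakawa and Picco [FIKP] proved that $\log t_{\rm rel}=\beta\beta_cN+O(\sqrt{N\log N})$ almost surely. The gap estimate for an accelerated chain in [CW, Proposition 3.1] improves the upper bound to $\beta\beta_cN+O(\log N)$.

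To my knowledge these are the best previous results.

### 1.3 New results

Set
$$c_*=\frac{(\beta_c^2-\beta^2)^2}{8\beta^2}\quad\text{if }\beta<\beta_c,\qquad c_*=0\quad\text{if }\beta\ge\beta_c .$$

**Theorem 1 (high and critical temperature).** For $s\in\mathbb R$ let
$$t_N(s)=\exp\big(\beta^2N-\beta\sqrt{2N\log N}+s\beta\sqrt N\big).$$

(a) Let $\beta<\beta_c$. For every $\delta>0$,
$$\mathbb P\big(|d_N(t_N(s))-\Psi(s)|>\delta\big)=o(e^{-c_*N}).$$
In particular $d_N(t_N(s))\to\Psi(s)$ almost surely. For $0<c\le c_*$,
$$\log T_N(\varepsilon,c)=\beta^2N-\beta\sqrt{2N\log N}+\beta\,\Psi^{-1}(\varepsilon)\sqrt N+o(\sqrt N).$$

(b) If $\beta=\beta_c$, then $d_N(t_N(s))\to(1-2\Phi(s))_+$ in probability.

Let $\theta(\lambda)$ be the survival probability of a Galton–Watson process with Poisson($\lambda$) offspring. Put $u_N(\lambda)=\Psi^{-1}(\lambda/N)$, so that $u_N(\lambda)=\sqrt{2\log N}+o(1)$.

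For $\beta>\beta_c$, let $(w_i)$ be the Poisson–Dirichlet sequence of parameter $\beta_c/\beta$. It consists of the ranked points of a Poisson process of intensity $z^{-1-\beta_c/\beta}dz$ on $(0,\infty)$, divided by their sum. Let $(U_i)$ be independent uniform variables on $[0,1]$, independent of $(w_i)$.

**Theorem 2 (low temperature).** Let $\beta>\beta_c$. In the sense of finite-dimensional distributions in $\lambda>0$,
$$d_N\Big(e^{\beta\beta_cN-\beta\sqrt N\,u_N(\lambda)}\Big)\ \Longrightarrow\ \sum_{i\ge1}w_i\,\mathbf 1\{U_i>\theta(\lambda)\}.$$

Thus the equilibration exponent in a typical environment is $\beta\min(\beta,\beta_c)$. This is the dynamical phase transition conjectured in [MP]. The time $T_N$ also sees rare environments, and these change the answer when $c>c_*$.

**Theorem 3 (all confidence levels).** For all $\beta>0$, $\varepsilon\in(0,1)$ and $c>0$,
$$\lim_{N\to\infty}\frac1N\log T_N(\varepsilon,c)=\begin{cases}\beta^2,&c\le c_*,\\[2pt] \max\{F,\ \beta\sqrt{\beta_c^2+c}\},&c>c_*.\end{cases}$$

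So for $\beta\le\beta_c$, the bound of [MP] and its conjectured sharpness hold exactly when $c\le c_*$. The quantifier "for all $c>0$" in [MP, Theorem 4.1] must be corrected. The partition-function bounds used there cannot hold with probability $1-e^{-cN}$ for every $c$, because one exceptionally low energy costs only $e^{-O(N)}$.

**Theorem 4 (worst start).** Define $v_N>0$ by $\varphi(v_N)=\beta_c/\sqrt N$, and let
$$\Gamma_N=\beta_cN-\sqrt N\,v_N-\frac{N\Psi(v_N)}{\beta_c}=\beta_cN-\sqrt{N\log N}+O\big(\sqrt{N/\log N}\big).$$
For every $\beta>0$ there is a constant $C$ such that, almost surely for all large $N$, both $t_{\rm rel}$ and $t_{\rm mix}$ lie in $[N^{-C}e^{\beta\Gamma_N},\,N^{C}e^{\beta\Gamma_N}]$.

The correction is $\sqrt{N\log N}$ here and $\sqrt{2N\log N}$ in Theorem 2. Even at low temperature, the uniform start is therefore faster than the worst start by a factor $\exp\{(\sqrt2-1+o(1))\beta\sqrt{N\log N}\}$.

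**Theorem 5 (fixed start).** Let $\sigma_N\in V$ be deterministic, $\delta>0$, and $t=t_N\ge e^{\delta N}$. Then $\mathbb E\|P_t(\sigma_N,\cdot)-\eta P_t\|\to0$. Hence the profiles of Theorem 1 (in probability) and Theorem 2 (in law) also hold from any fixed configuration.

The proofs use only that $Q$ is symmetric, is covariant under translations of the cube, and satisfies
$$\frac{\tau_x\wedge\tau_y}{2N}\le Q(x,y)\le\frac{\tau_x\wedge\tau_y}{N}.\tag{1}$$
All five theorems therefore also hold for the heat-bath dynamics.

**Method.** As in [MP], we bound the Dirichlet energy of $P_tf$ and then apply a functional inequality. The new ingredient is the two-scale inequality of Proposition 9. A local percolation tree joins a deep site to so many other sites that a crude global Poincaré inequality can take over at no cost. Together with a flux bound, this identifies $\eta P_t$ as the Gibbs measure conditioned on an explicit set.

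Throughout, $N$ is large and constants may depend on $\beta$.

## 2. Preliminaries

Let $D(f)=\sum_{\{x,y\}}Q(x,y)(f(x)-f(y))^2$, the sum running over edges. We use the following standard facts about reversible chains (see [LP]):
$$t_{\rm rel}=\sup_f\frac{Z\operatorname{Var}_\pi f}{D(f)},\qquad \max_x\|P_t(x,\cdot)-\pi\|\le\frac{e^{-t/t_{\rm rel}}}{\min\pi},\qquad t_{\rm mix}\ge t_{\rm rel}\log2.\tag{2}$$
By the spectral theorem,
$$D(P_tf)\le\min\{D(f),\ Z\pi(f^2)/t\}.\tag{3}$$
We also use the *flux identity*: the stationary chain enters a set $E$ on average $tD(\mathbf 1_E)/Z$ times during $[0,t]$. We write $\pi_A=\pi(\cdot\mid A)$.

Put
$$L=\sqrt{\log N},\qquad q=\Psi(L)=o(1),\qquad \kappa=e^{2bL},\qquad R=\lfloor N^{2/3}\rfloor,\qquad G=\{x:g_x\ge-L\}.$$
Let $\mathcal B_x$ be the Hamming ball of radius $R$ around $x$. Balls of radius $2R$ have volume $e^{o(N)}$. Call $x$ *deep* if $g_x\ge\frac12(\beta\wedge\beta_c)\sqrt N$. Write $x^i$ for $x$ with coordinate $i$ flipped.

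Let $\Omega_N$ be the event that the following five properties hold.

* **(E1)** Any two distinct sites at distance at most 3 are joined by a path of length at most 5 whose interior is nonempty and lies in $G$.
* **(E2)** $\eta(G^c)\le2q$.
* **(E3)** Every $\mathcal B_x$ contains at most $N$ deep sites.
* **(E4)** $\max_x|g_x|\le N$. In particular $\min\pi\ge e^{-N^2}$.
* **(E5)** At most $N$ sites have $g_x>\beta_c\sqrt N$, and the other sites have total weight $\sum\tau_x\le N^2e^{FN}$.

**Lemma 6.** For every $C$, $\mathbb P(\Omega_N^c)=o(e^{-CN})$.

*Proof.* For (E1), take a geodesic $x=x_0,\dots,x_k=y$ with $k\le3$. For each coordinate $i$ on which $x$ and $y$ agree, consider the path $x,x_0^i,\dots,x_k^i,y$. These paths have disjoint interiors of at most four sites. So (E1) fails with probability at most $4^N(4q)^{N-3}$.

Property (E2) follows from the Chernoff bound, and (E4) from a union bound. A site is deep with probability at most $e^{-aN}$ for some $a>0$, so (E3) fails with probability at most $2^N(e^{-aN+o(N)})^N$.

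Since $2^N\Psi(\beta_c\sqrt N)=O(N^{-1/2})$, the first part of (E5) fails with probability at most $1/N!$. For the second part, the independent variables $\xi_x=e^{-FN}\tau_x\mathbf 1\{g_x\le\beta_c\sqrt N\}$ lie in $[0,1]$ and satisfy $\sum\mathbb E\xi_x\le1$. When $\beta>\beta_c$, this uses the bound $\tau_x\le e^{(\beta-\beta_c)\beta_cN}e^{\beta_c\sqrt Ng_x}$ on the indicated event. Hence $\mathbb Ee^{\sum\xi_x}\le e^{e-1}$, and Markov's inequality finishes the proof. ∎

Let $\omega_x=1\wedge(\tau_xe^{bL})$. Then $\omega_x=1$ on $G$, and $\tau_x\le(1\vee\tau_x)\omega_x$ everywhere.

The next lemma is a crude variant of [CW, Proposition 3.1], valid on all of $\Omega_N$. It uses their idea of mapping the cube into its good sites.

**Lemma 7.** On $\Omega_N$, every $f:V\to\mathbb R$ has an associated number $m(f)$ such that
$$\sum_x\omega_x(f(x)-m(f))^2\le\kappa D(f).\tag{4}$$
If $0\le f\le1$, then also
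$$|\eta(f)-m(f)|\le2q+\big(2^{-N}\kappa D(f)\big)^{1/2}.\tag{5}$$

*Proof.* Let $\rho(x)=x$ for $x\in G$. Otherwise let $\rho(x)$ be a neighbour of $x$ in $G$, which exists by (E1). Put $m=m(f)=\eta(f\circ\rho)$. The Poincaré inequality of the cube gives
$$\sum_x(f(\rho x)-m)^2\le\tfrac12\sum_{\{x,y\}}(f(\rho x)-f(\rho y))^2 .$$
For each edge $\{x,y\}$, (E1) joins $\rho x$ to $\rho y$ by a path in $G$ of length at most 5. This path stays within distance 6 of $x$, so any edge is used by at most $N^{O(1)}$ such paths. Edges inside $G$ have $Q\ge e^{-bL}/(2N)$. By Cauchy–Schwarz, the right side above is at most $N^{O(1)}e^{bL}D(f)$.

For $x\notin G$ we have $\omega_x\le2Ne^{bL}Q(x,\rho x)$. Hence
$$\sum_x\omega_x(f(x)-f(\rho x))^2\le2Ne^{bL}D(f).$$
Since $N^{O(1)}e^{bL}\le\kappa$, these two bounds give (4). For (5), use (E2) on $G^c$, and Cauchy–Schwarz with (4) on $G$. ∎

## 3. Escaping from a deep site

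Let $u\in[0,2L]$. Say that $x$ *escapes at level $u$* if at least $\kappa^2$ other sites can be reached from $x$ by paths of length at most $R$ whose sites, apart from $x$, all have $g\ge u$.

Let $C_x(u)$ be the connected component of $x$ in $\{x\}\cup\{y:g_y\ge u\}$. Every edge leaving it ends at a site with $g<u$, so
$$D(\mathbf 1_{C_x(u)})\le|C_x(u)|\,e^{bu}.\tag{6}$$
The events $\{x\text{ escapes at level }u\}$ and $\{|C_x(u)|\le\sqrt N\}$ are disjoint. Both depend only on $(g_y)_{y\in\mathcal B_x\setminus\{x\}}$.

**Lemma 8.** (a) For fixed $\lambda>0$,
$$\mathbb P\big(x\text{ escapes at level }u_N(\lambda)\big)\to\theta(\lambda),\qquad\mathbb P\big(|C_x(u_N(\lambda))|\le\sqrt N\big)\to1-\theta(\lambda).$$
(b) There is $\epsilon_N=O(L/\sqrt N)$ such that, for all $u\in[0,2L]$,
$$\mathbb P(x\text{ does not escape at level }u)\le N^2\exp\{-(1-\epsilon_N)N\Psi(u)\}.$$

*Proof.* We explore in disjoint subcubes, a standard device in hypercube percolation. Fix integers $K$ and $\ell\le R$, and put $n=N-K\ell$. We grow a tree for $\ell$ generations. Each individual $y$ carries a set $I_y$ of free coordinates, and the root $x$ has all coordinates free.

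The individual $y$ examines $y^i$ for the first $n$ elements $i$ of $I_y$. Among these sites it keeps as children those with $g\ge u$, up to a maximum of $K$. If $J$ is the set of coordinates so used, every child receives the free set $I_y\setminus J$.

Associate with $y$ the subcube through $y$ spanned by $I_y$. The subcubes of its children are disjoint and lie in that of $y$. The subcube of a child contains neither $y$ nor any site examined by $y$ other than that child. So no site is examined twice, and the generation sizes $(Y_j)_{j\le\ell}$ form a Galton–Watson process with offspring law $\min\{\mathrm{Bin}(n,\Psi(u)),K\}$. If $Y_\ell\ge\kappa^2$, then $x$ escapes.

(a) Let $1<\lambda'<\lambda$ and $\ell=R$. Choose $K$ so that $\min\{\mathrm{Poi}(\lambda'),K\}$ has mean $\mu>1$. For large $N$, our offspring law dominates this fixed law. For the fixed law, $Y_\ell/\mu^\ell$ has a positive limit almost surely on survival, by the Kesten–Stigum theorem. Since $\kappa^2=e^{o(R)}$, the lower limit of the escape probability is at least the survival probability of the fixed law. Letting $K\to\infty$ and $\lambda'\uparrow\lambda$, it is at least $\theta(\lambda)$. For $\lambda\le1$ this bound is trivial.

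On the other hand, $|C_x(u_N(\lambda))|$ is dominated by the total progeny of a $\mathrm{Bin}(N,\lambda/N)$ branching process. So the second probability has lower limit at least $1-\theta(\lambda)$. The two events are disjoint, which gives both limits.

(b) Take $K=2$ and $\ell=\lceil\log_2\kappa^2\rceil+1=O(L\sqrt N)$. An individual has fewer than two children with probability $r\le Ne^{-(n-1)\Psi(u)}$. We have $Y_\ell\le2^\ell$ and $\mathbb EY_\ell\ge2^\ell(1-\ell r)$. Markov's inequality applied to $2^\ell-Y_\ell$ gives $\mathbb P(Y_\ell<2^{\ell-1})\le2\ell r$. This proves (b) with $\epsilon_N=(2\ell+1)/N$. ∎

**Proposition 9.** On $\Omega_N$, let $A$ be a set of deep sites, and suppose that each $x\in A$ escapes at some level $u_x\in[0,2L]$. Then for every $f$,
$$\sum_{x\in A}e^{bu_x}(f(x)-m(f))^2\le N^3D(f).$$

*Proof.* Let $D_x(f)$ be the part of $D(f)$ coming from edges inside $\mathcal B_x$. Let $y$ be one of the sites reached from $x$ in the definition of escape. Since $x$ is deep, $g_x\ge2L$. So every edge of the path, which we may take self-avoiding, has $Q\ge e^{bu_x}/(2N)$. By Cauchy–Schwarz,
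$$(f(x)-f(y))^2\le2NR\,e^{-bu_x}D_x(f).$$
Average the inequality $(f(x)-m)^2\le2(f(x)-f(y))^2+2(f(y)-m)^2$ over these sites $y$. There are at least $\kappa^2$ of them, they lie in $G$, and $e^{bu_x}\le\kappa$. Therefore
$$e^{bu_x}(f(x)-m)^2\le4NR\,D_x(f)+\frac2\kappa\sum_{y\in\mathcal B_x}\omega_y(f(y)-m)^2 .$$
Now sum over $x\in A$. By (E3), each site and each edge is counted at most $N$ times. By (4), the total is at most $(4N^2R+2N)D(f)\le N^3D(f)$. ∎

## 4. The law at time $t$

**Proposition 10.** On $\Omega_N$, let $t>0$ and $u,u'\in[0,2L]$. Let $A,W,B$ be sets with $\emptyset\ne A\subset W\subset V\setminus B$. Suppose that:

1. every $x\in A$ is deep, escapes at level $u$, and has $\tau_xe^{-bu}\le tN^{-5}$;
2. every $x\in B$ has $|C_x(u')|\le\sqrt N$, $C_x(u')\cap A=\emptyset$, and $\tau_xe^{-bu'}\ge tN^2$;
3. $\kappa Z2^{-N}\le tN^{-2}$.

Then, with $\Delta=1-\pi(A)-\pi(B)$,
$$|d_N(t)-\pi(W^c)|\le\|\eta P_t-\pi_W\|\le2q+\frac{3/N+2\Delta}{\pi(A)}.$$

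*Proof.* The first inequality holds because $\|\pi_W-\pi\|=\pi(W^c)$.

Let $E\subset V$ and $f=P_t\mathbf 1_E$. By (3), $D(f)\le Z/t$. By (5) and hypothesis 3, $|\eta(f)-m(f)|\le2q+1/N$. By Jensen's inequality, hypothesis 1 and Proposition 9,
$$|\pi_A(f)-m(f)|^2\le\frac{1}{Z\pi(A)}\sum_{x\in A}\tau_x(f(x)-m(f))^2\le\frac{tN^{-2}D(f)}{Z\pi(A)}\le\frac1{N^2\pi(A)}.$$
Since $E$ was arbitrary,
$$\|\eta P_t-\pi_AP_t\|\le2q+\frac{2}{N\pi(A)}.\tag{7}$$

To travel from $A$ to a site $x\in B$, the chain must enter $C_x(u')$. By the flux identity and (6), the stationary chain has $X_0\in A$ and $X_t=x$ with probability at most $t\sqrt Ne^{bu'}/Z\le\pi(x)/N$. Hence $\pi_AP_t(B)\le1/(N\pi(A))$.

By stationarity, $\pi_AP_t\le\pi/\pi(A)$ pointwise. In particular $\pi_AP_t\le\pi_A$ on $A$, and so
$$\|\pi_AP_t-\pi_A\|=\pi_AP_t(A^c)\le\frac{1/N+\Delta}{\pi(A)}.\tag{8}$$
Finally, $\|\pi_A-\pi_W\|=\pi(W\setminus A)/\pi(W)\le\Delta/\pi(A)$. Add this to (7) and (8). ∎

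## 5. High and critical temperature

In this section $\beta\le\beta_c$. Write $S_N\rightsquigarrow s$ if $\mathbb P(|S_N-s|>\delta)=o(e^{-c_*N})$ for every $\delta>0$. At $\beta_c$ this is convergence in probability.

Let $\gamma_\beta$ be the standard Gaussian measure if $\beta<\beta_c$, and its restriction to $(-\infty,0]$ if $\beta=\beta_c$.

**Lemma 11.** Let $I=I_N$ be an interval. Let $E_x$ be events determined by $(g_y)_{y\in\mathcal B_x\setminus\{x\}}$, all of the same probability $p=p_N$. Put
$$S=e^{-FN}\sum_x\tau_x\mathbf 1\{g_x-b\in I\}\mathbf 1_{E_x}.$$
Then $S-p\,\gamma_\beta(I)\rightsquigarrow0$.

*Proof.* We compute means with the identity $2^Ne^{-FN}e^{bg}\varphi(g)=\varphi(g-b)$.

*Case $\beta<\beta_c$.* Put $a_*=F/\beta>\beta_c$, so that $c_*=(a_*^2-\beta_c^2)/2$. Fix $h\in(\beta_c,a_*)$ and $\delta\in(0,1)$. Write $S=S'+S''$, where $S'$ collects the terms with $g_x\le h\sqrt N$. Then $\mathbb ES'=p\gamma_\beta(I)+o(1)$, and the terms of $S'$ lie in $[0,y]$ with $y=e^{-\beta(a_*-h)N}$.

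Partition $V$ greedily into $\chi=e^{o(N)}$ classes so that the balls $\mathcal B_x$ within a class are disjoint. Within a class the terms are independent and have total variance at most $y$. Bernstein's inequality gives
$$\mathbb P(|S'-\mathbb ES'|>\delta)\le2\chi\exp\{-\delta^2/(4\chi^2y)\},$$
which is superexponentially small.

The probability that at least $k$ sites have $g_x>h\sqrt N$ is at most $e^{-k(h^2-\beta_c^2)N/2}$. This is $o(e^{-c_*N})$ for a large fixed $k$. If there are fewer than $k$ such sites, then $S''>\delta$ forces $\tau_x>\delta e^{FN}/k$ for some $x$. This has probability at most
$$2^N\Psi\big(a_*\sqrt N-b^{-1}\log(k/\delta)\big)=O(N^{-1/2}e^{-c_*N}).$$

*Case $\beta=\beta_c$.* With probability $1-o(1)$ no site has $g_x>b$, so we may discard those terms. The remaining sum has mean $p\gamma_\beta(I)$. We bound its variance. Terms at distance greater than $2R$ are independent. Any two distinct terms have covariance at most $4^{-N}$, so the off-diagonal contribution is at most $2^{-N}e^{o(N)}$. The diagonal contribution is at most $\int_{-\infty}^0e^{bz}\varphi(z)\,dz\to0$. ∎

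**Proof of Theorem 1.** Let $\Phi_\beta(s)=\gamma_\beta((-\infty,s])/\gamma_\beta(\mathbb R)$. This equals $\Phi(s)$ for $\beta<\beta_c$ and $\min\{2\Phi(s),1\}$ at $\beta_c$. It is continuous and positive.

We have $t:=t_N(s)=e^{b(b-\sqrt2L+s)}$. Fix $\delta>0$, and put $u=\sqrt2L-\delta$ and $u'=\sqrt2L+\delta$. Define
$$\begin{aligned}
A&=\{x\text{ deep}:\ g_x\le b+s-2\delta,\ x\text{ escapes at level }u\},\\
W&=\{x:\ g_x\le b+s\},\\
B&=\{x:\ g_x\ge b+s+2\delta,\ C_x(u')=\{x\}\}.
\end{aligned}$$
Since $N\Psi(u)=e^{(\sqrt2\delta+o(1))L}\gg\log N$, Lemma 8(b) shows that the escape probability tends to 1. Since $N\Psi(u')\to0$, we also have $\mathbb P(C_x(u')=\{x\})\to1$. Lemma 11 now gives $Ze^{-FN}\rightsquigarrow\gamma_\beta(\mathbb R)$ and
$$\pi(A)\rightsquigarrow\Phi_\beta(s-2\delta),\qquad\pi(W)\rightsquigarrow\Phi_\beta(s),\qquad\pi(B)\rightsquigarrow1-\Phi_\beta(s+2\delta).$$

On $A$ we have $\tau_xe^{-bu}\le te^{-b\delta}$, and on $B$ we have $\tau_xe^{-bu'}\ge te^{b\delta}$. If $Z\le2e^{FN}$, then $\kappa Z2^{-N}\le e^{\beta^2N/2+o(N)}\le tN^{-2}$. So Proposition 10 applies outside an event of probability $o(e^{-c_*N})$. Its error bound becomes arbitrarily small when $\delta$ is small. Hence
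$$\|\eta P_t-\pi_W\|\rightsquigarrow0,\qquad d_N(t)\rightsquigarrow1-\Phi_\beta(s).$$
This proves (b) and the probability estimate in (a). Almost sure convergence follows from the Borel–Cantelli lemma.

Finally let $0<c\le c_*$. If $\Psi(s)<\varepsilon$, the estimate gives $T_N(\varepsilon,c)\le t_N(s)$ for large $N$. If $\Psi(s)>\varepsilon$, the estimate and the monotonicity of $d_N$ give $T_N(\varepsilon,c)\ge t_N(s)$. ∎

## 6. Low temperature

**Proof of Theorem 2.** List the sites as $x_1,x_2,\dots$ in decreasing order of $g$. We use two classical facts (see [B, Chapter 9]). For each fixed $k$:

* $\sqrt Ng_{x_k}=\beta_cN+O_{\mathbb P}(\log N)$;
* $(\pi(x_i))_{i\le k}\Rightarrow(w_i)_{i\le k}$.

They imply that $\log Z=\beta\beta_cN+O_{\mathbb P}(\log N)$. They also imply that $\mathbb E\sum_{i>k}\pi(x_i)\to\mathbb E\sum_{i>k}w_i$, and this limit tends to 0 as $k\to\infty$.

*Step 1: the neighbourhoods of the top sites.* Choose $h$ with $2^N\Psi(h)=N$, and let $\mathcal T=\{x:g_x>h\}$. With probability $1-o(1)$ we have $|\mathcal T|\ge k$, and the points of $\mathcal T$ are more than $2R$ apart. Indeed, the expected number of closer pairs is $2^{-N}e^{o(N)}$.

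Condition on such a set $\mathcal T$ and on its values. The remaining variables are independent Gaussians conditioned to be at most $h$. The punctured balls $\mathcal B_{x_i}\setminus\{x_i\}$, $i\le k$, are disjoint and avoid $\mathcal T$. The joint law of the variables in these balls is within total variation $ke^{o(N)}\Psi(h)=o(1)$ of independent standard Gaussians.

So the escape and small-cluster events at $x_1,\dots,x_k$ are asymptotically independent across sites and independent of all the values on $\mathcal T$. Their limiting probabilities are those of Lemma 8(a). Since $\pi(\mathcal T)\to1$ in probability, they are also asymptotically independent of the weights $\pi(x_i)$.

Let $W_\lambda$ be the set of sites that escape at level $u_N(\lambda)$. These sets increase with $\lambda$. Letting $k\to\infty$, we obtain, jointly for finitely many $\lambda$,
$$\pi(W_\lambda)\Rightarrow\sum_iw_i\mathbf 1\{U_i\le\theta(\lambda)\}.\tag{9}$$

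*Step 2: $\lambda>1$.* Put $t=e^{\beta\beta_cN-bu_N(\lambda)}$. Take $1<\lambda_-<\lambda<\lambda_+$, and set $u=u_N(\lambda_-)$ and $u'=u_N(\lambda_+)$. Define
$$A=\{x_i:\ i\le k,\ x_i\text{ escapes at level }u\},\qquad B=\{x_i:\ i\le k,\ |C_{x_i}(u')|\le\sqrt N\}.$$
Then $A\subset W_\lambda\subset V\setminus B$. For $x\in B$, the cluster $C_x(u')$ misses $A$, since otherwise it would contain at least $\kappa^2$ sites.

Because $\varphi(z)/\Psi(z)\sim z$ as $z\to\infty$, both $b(u-u_N(\lambda))$ and $b(u_N(\lambda)-u')$ are positive and of order $\sqrt N/L\gg\log N$. Hence hypotheses 1–3 of Proposition 10 hold with probability $1-o(1)$. By Step 1,
$$\limsup_N\mathbb E\Delta\le\mathbb E\sum_{i>k}w_i+\theta(\lambda_+)-\theta(\lambda_-).$$
Since $\theta$ is continuous, this can be made arbitrarily small. Moreover $\pi(A)\ge\pi(W_\lambda)-\Delta$, and the limit in (9) is almost surely positive. Proposition 10 therefore gives $\|\eta P_t-\pi_{W_\lambda}\|\to0$ in probability. With (9), this proves the theorem for $\lambda>1$.

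*Step 3: $\lambda\le1$.* By monotonicity of $d_N$, the lower limit of $\mathbb E\,d_N(e^{\beta\beta_cN-bu_N(\lambda)})$ is at least $1-\theta(\lambda')$ for every $\lambda'>1$. Letting $\lambda'\downarrow1$ shows that the distance tends to 1 in probability, as claimed. ∎

## 7. Rare environments

**Proof of Theorem 3.** The case $c\le c_*$ follows from Theorem 1. Let $c>c_*$ and put $\bar a=\sqrt{\beta_c^2+c}$.

*Upper bound.* Let $x_1,x_2$ be the two sites with the largest $g$, in that order, and let $Z'=Z-\tau_{x_1}$. On $\Omega_N$ we have $x_1\in G$. By (4), with $m=m(f)$,
$$\begin{aligned}Z\operatorname{Var}_\pi f&\le\sum_{x\ne x_1}\tau_x(f(x)-f(x_1))^2\\&\le2\sum_{x\ne x_1}\tau_x(f(x)-m)^2+2Z'(f(x_1)-m)^2\ \le\ 2(1\vee Z')\kappa D(f).\end{aligned}$$
For $\delta>0$,
$$\mathbb P\big(g_{x_2}>(\bar a+\delta)\sqrt N\big)\le4^Ne^{-(\bar a+\delta)^2N}=o(e^{-cN}).$$
Outside this event, (E5) gives $Z'\le N^2e^{FN}+Ne^{\beta(\bar a+\delta)N}$. By (2) and (E4), $\limsup N^{-1}\log T_N\le\max\{F,\beta(\bar a+\delta)\}$. Now let $\delta\downarrow0$.

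For the lower bounds we exhibit events of probability much larger than $e^{-cN}$ on which $d_N(t)\to1$ uniformly. This implies $T_N(\varepsilon,c)\ge t$ for large $N$. By Lemma 6, we may intersect these events with $\Omega_N$.

*One exceptional site: the exponent is at least $F$ when $\beta<\beta_c$.* Since $c>c_*$, we can choose $a>F/\beta$ with $(a^2-\beta_c^2)/2<c$. Let $\mathcal E_x$ be the event that $g_x\ge a\sqrt N$ and the following hold:

* all other sites have $g\le\beta_c\sqrt N$;
* all neighbours of $x$ have $g\le2L$;
* $Z':=\sum_{y\ne x}\tau_y\ge e^{FN}/2$.

These three conditions are independent of $g_x$. They hold with probability $1-o(1)$, the last one by Lemma 11. The events $\mathcal E_x$ are disjoint, so their union has probability $(1-o(1))2^N\Psi(a\sqrt N)\gg e^{-cN}$.

Work on $\mathcal E_x\cap\Omega_N$. By (E5), $\pi(x)\to1$. Fix $\delta>0$, and put $t=e^{(F-\delta)N}$, $f=P_t\mathbf 1_x$ and $\mu=\pi_{V\setminus\{x\}}$. By (3), $D(f)\le D(\mathbf 1_x)\le\kappa$. The flux identity gives $\mu(f)\le t\kappa/Z'\to0$. Since $F>\beta\beta_c$, (4) gives
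$$|\mu(f)-m(f)|^2\le e^{\beta\beta_cN}\kappa^2/Z'\to0 .$$
By (5), $\eta P_t(x)=\eta(f)\to0$. Hence $d_N(t)\to1$.

*Two exceptional sites: the exponent is at least $\beta\bar a$ when $\beta\bar a>F$.* This condition always holds if $\beta\ge\beta_c$. Choose $F/\beta<a_1<a_2<a_3<\bar a$. For $x,y$ at distance greater than $2R$, let $\mathcal E_{xy}$ be the event that:

* $g_x\ge a_3\sqrt N$ and $g_y\in[a_2\sqrt N,\,a_2\sqrt N+1]$;
* all neighbours of $x$ have $g<L$;
* all remaining sites have $g\le\beta_c\sqrt N$, the neighbours of $y$ have $g\le2L$, and $y$ escapes at level $6L/5$.

The three items are independent. The second has probability $\Phi(L)^N=e^{-o(N)}$. The third has probability $1-o(1)$, by Lemma 8(b) and $6/5<\sqrt2$. The events $\mathcal E_{xy}$ are disjoint, so their union has probability
$$\exp\{-((a_2^2+a_3^2)/2-\beta_c^2)N+o(N)\}\gg e^{-cN}.$$

Work on $\mathcal E_{xy}\cap\Omega_N$. Again $\pi(x)\to1$. Let $f(z)$ be the probability that the chain started at $z$ hits $x$ before $y$. By the Dirichlet principle, $D(f)\le D(\mathbf 1_x)\le e^{bL}$. Since $f(y)=0$, Proposition 9 with $A=\{y\}$ gives $m(f)^2\le N^3e^{-bL/5}\to0$. By (5), $\eta(f)\to0$.

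The chain leaves $y$ at rate at most $\kappa/\tau_y$. For $t=e^{\beta a_1N}$ it follows that
$$\eta P_t(x)\le\eta(f)+t\kappa/\tau_y\to0 .$$
So $d_N(t)\to1$. Letting $a_1\uparrow\bar a$ completes the proof. ∎

## 8. The worst start

**Proof of Theorem 4.** The function $h(u)=\sqrt Nu+N\Psi(u)/\beta_c$ is convex on $[0,\infty)$ and is minimised at $v=v_N$. Put $h_*=h(v)$, so that $\Gamma_N=\beta_cN-h_*$. We have $v=L+O(1/L)$ and $N\Psi(v)\sim\beta_c\sqrt N/L$. This gives the stated expansion of $\Gamma_N$, and also $h_*\le2L\sqrt N$.

By (2) and (E4), it suffices to treat $t_{\rm rel}$. We show that each bound fails with probability $O(N^{-2})$; the Borel–Cantelli lemma then applies. Let $C_1$ be a large constant.

*Upper bound.* Put $\zeta=(\Gamma_N+C_1\log N)/\sqrt N$ and $z_x=g_x-\zeta$. Call $x$ *bad* if either $z_x>2L$, or $|z_x|\le2L$ and $x$ does not escape at level $z_x\vee0$.

Bounding $g^2/2$ below by its tangent at $\beta_c\sqrt N$ gives
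$$2^N\varphi(\zeta+z)\le N^{-C_1\beta_c}\,e^{\beta_c(h_*-\sqrt Nz)}.$$
Escape at a given level is independent of $g_x$. We bound the expected number of bad sites by integrating over three ranges of $z$.

* The range $z>2L$ contributes at most $N^{-C_1\beta_c}$.
* The range $-2L\le z\le0$ contributes at most $e^{-N/2+o(N)}$, by Lemma 8(b) with $u=0$.
* For $0\le z\le2L$, we have
$$\beta_c\sqrt Nz+(1-\epsilon_N)N\Psi(z)\ge(1-\epsilon_N)\beta_ch_* .$$
By Lemma 8(b), this range contributes at most $2LN^{2-C_1\beta_c}e^{\epsilon_N\beta_ch_*}$.

Since $\epsilon_Nh_*=O(\log N)$ with a constant independent of $C_1$, the total is $O(N^{-2})$ when $C_1$ is large.

Suppose that $\Omega_N$ holds and no site is bad. Sites with $z_x<-2L$ satisfy $\tau_x\le e^{b\zeta}\kappa^{-1}\omega_x$. Every other site is deep, escapes at level $u_x=z_x\vee0$, and satisfies $\tau_x\le e^{b\zeta}e^{bu_x}$. By (4) and Proposition 9,
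$$Z\operatorname{Var}_\pi f\le\sum_x\tau_x(f(x)-m(f))^2\le(1+N^3)e^{b\zeta}D(f).$$
Since $e^{b\zeta}=N^{\beta C_1}e^{\beta\Gamma_N}$, this is the upper bound.

*Lower bound.* Put $r=N\Psi(v)/\beta_c+C_1\log N=o(\sqrt N)$ and $a=\beta_c\sqrt N-r/\sqrt N$. Let $J$ count the sites $x$ with $g_x\ge a$ all of whose neighbours have $g<v$. Since $r^2/N\to0$ and $N\Psi(v)^2\to0$,
$$\mathbb EJ=2^N\Psi(a)\Phi(v)^N\asymp N^{-1/2}e^{\beta_cr-N\Psi(v)}=N^{C_1\beta_c-1/2}.$$
Indicators of sites at distance greater than 2 are independent. Hence
$$\operatorname{Var}J\le\mathbb EJ+2^NN^2\Psi(a)^2=\mathbb EJ+o(1).$$
For large $C_1$, Chebyshev's inequality gives $J\ge2$ with probability $1-O(N^{-2})$. One of the counted sites then has $\pi(x)\le1/2$. Taking $f=\mathbf 1_x$ in (2) gives
$$t_{\rm rel}\ge\tfrac12\tau_xe^{-bv}\ge\tfrac12N^{-\beta C_1}e^{\beta\Gamma_N}.\qquad∎$$

## 9. A fixed initial configuration

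**Proof of Theorem 5.** Following [CW], we use an accelerated chain. Let $Y$ have rates $Q(x,y)/\omega_x$. It is reversible for $\nu=\omega/\sum_x\omega_x$.

On $\Omega_N$, its relaxation time is at most $\kappa$, by (4). Also $\min\nu\ge e^{-N^2}$ and $\|\nu-\eta\|\le2q$. So at time $r=N^3\kappa$, the law of $Y_r$ is within $o(1)$ of $\eta$, uniformly in the starting point.

Realise $X$ as a time change of $Y$. Then $X_S=Y_r$, where
$$S=\int_0^r\frac{\tau_{Y_s}}{\omega_{Y_s}}\,ds$$
is a stopping time for $X$. We first show that $S$ is subexponential.

Let $U$ be the union of the clusters $C_x(2L)$ over all $x$ with $g_x>N^{1/3}$. Counting paths gives $\mathbb E|C_x(2L)|\le\sum_{j\ge0}(N\Psi(2L))^j\le2$, and this cluster is independent of $g_x$. Hence $\mathbb E|U|\le2^{N+1}e^{-N^{2/3}/2}$. As in (6), $D(\mathbf 1_U)\le\kappa|U|$.

On $\Omega_N$ we have $\sum_x\omega_x\ge2^{N-1}$. By the flux identity for $Y$, the chain $Y$ started from $\nu$ visits $U$ by time $r$ with probability at most $(1+r\kappa)|U|\,2^{1-N}$. This tends to 0 in $\mathbb P$-mean. The visiting probability therefore also tends to 0 from $\eta$. If $U$ is not visited, then
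$$S\le r_1:=re^{\beta N^{5/6}}=e^{o(N)}.$$

The total jump rates of $X$ are at most 1, so $P_t$ is a Poisson($t$) mixture of powers of one stochastic matrix. For $0\le s\le t$, the Hellinger bound for Poisson laws gives
$$\|P_{t-s}(z,\cdot)-P_t(z,\cdot)\|\le\|\mathrm{Poi}(t-s)-\mathrm{Poi}(t)\|\le\sqrt t-\sqrt{t-s}\le s/\sqrt t .$$
Write $\mathbf P_\sigma$ for the law of the chain started at $\sigma$. The strong Markov property at $S$ gives, on $\Omega_N$ and uniformly in $\sigma$,
$$\|P_t(\sigma,\cdot)-\eta P_t\|\le\mathbf P_\sigma(S>r_1)+r_1/\sqrt t+o(1).$$
Average over $\sigma\sim\eta$ and over the disorder. The right side tends to 0. By translation invariance, $\mathbb E\|P_t(\sigma,\cdot)-\eta P_t\|$ does not depend on $\sigma$, which proves the theorem. ∎
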